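\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Or}{O}
\DeclareMathOperator{\const}{const}
\newcommand{\ep}{\varepsilon}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\LL}{\mathcal{L}}
\newtheorem{theore}{Theorem}
\newtheorem{proposit}{Proposition}
\newtheorem{Rem}{Remark}

\begin{document}

\title{Two-body Hamiltonian on spaces of constant curvature\\ from one-body polar coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The quantum two-body problem on the sphere ${\bf S}^n$ and the
hyperbolic space ${\bf H}^n$ is considered. We give a short proof of
the theorem of Shchepetilov and Stepanova that expresses the free
Hamiltonian through a radial operator and generators of the isometry
group. The Laplacian of each particle is written in polar coordinates
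centred at the other particle, and the two expressions are added. The
argument covers all $n\geqslant2$, all masses and both signs of the
curvature. We also find the exact domain of self-adjointness in the new
variables, which corrects the product domain of the original statement.
\end{abstract}

\section{Introduction}

The spaces ${\bf S}^n$ and ${\bf H}^n$ have no Galilei
transformations, and the relative motion of two particles in them does
not separate from the motion of the mass centre. A substitute for this
separation is the main theorem of Shchepetilov and Stepanova
\cite[Theorem 1 and its hyperbolic version, Theorem 2]{SS}. It
identifies the free two-body Hamiltonian with an explicit self-adjoint
operator on the product of an interval and the isometry group. The
spectral series and the reduced Hamilton functions of \cite{SS} are
computed from this operator.

The formula was found by Shchepetilov for surfaces in \cite{Sh99} and
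for arbitrary dimension in \cite{Sh00}. The proof in \cite{SS} computes
the Gram matrix of the Killing fields on an orbit in the two-particle
configuration space, together with its inverse and its determinant. One
must also know that the metric has no mixed terms and that a first
order term of the orbit Laplacian vanishes. For these points \cite{SS}
refers to \cite{Sh03}, where all two-point homogeneous spaces are
treated by means of a formula for the Laplacian in a frame of Killing
fields. The later paper \cite{Sh06} quotes the result from there. The
general reduction formulas for compact groups, due to Tanimura and Iwai
\cite{TI} and to Feh\'er and Pusztai \cite{FP1,FP2}, also pass through
this Gram matrix, called there the inertia tensor or operator.

In the present paper the metric of these orbits is never computed. We
use instead the following observation: \emph{a rotation of the whole
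system about one particle moves only the other particle.} Hence the
angular part of each one-particle Laplacian, in polar coordinates
centred at the other particle, is already a sum of squares of
generators of the diagonal action. What remains is the usual passage to
the mass centre of two points on a line. There is no matrix to invert
and no unknown lower order term to exclude.

The parametrization of pairs of points and the lift to the group are
those of \cite{SS}, where the lift is taken from Helgason \cite{Hel}.
The polar form of the one-particle Laplacian is classical. In group
terms it is a rank one case of the Harish-Chandra decomposition of the
Casimir operator (see \cite{CM}). The cut-off functions used below are
the standard ones for removing a submanifold of large codimension. What
we add is the use of the polar form twice, with the particles as
centres.

Section \ref{Main} contains the whole proof, including
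self-adjointness. The domain is written in \cite{SS} as a tensor
product. In section \ref{Product}, on which the proof does not depend,
we show that this product is a domain of essential self-adjointness for
$n\geqslant5$, and that it cannot serve as a domain for $n\leqslant4$.

\section{Notations}

Let $n\geqslant2$. Put
\begin{align*}
\ep&=1,& s&=\sin,& c&=\cos,& I&=(0,\pi),& G&=\SO(n+1)
&&\text{for }M={\bf S}^n,\\
\ep&=-1,& s&=\sinh,& c&=\cosh,& I&=(0,\infty),& G&=\Or_0(1,n)
&&\text{for }M={\bf H}^n.
\end{align*}
We realize $M$ as the orbit $Ge_0$ in the space $\mathbb{R}^{n+1}$ with
the basis $e_0,\dots,e_n$. Its metric is induced by
$R^2(\ep\,dx_0^2+dx_1^2+\dots+dx_n^2)$. The stabilizer of $e_0$ is
$\SO(n)$, and $K\cong\SO(n-1)$ denotes the stabilizer of both $e_0$ and
$e_1$. The group $G$ carries a two-sided invariant measure $d\eta$.
Functions on $G/K$ are identified with right $K$-invariant functions on
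$G$; the square integrable ones form the space $\LL^2(G,K,d\eta)$.

Define elements $Y_1,\dots,Y_n$ and $X_2,\dots,X_n$ of the Lie algebra
of $G$ by
$$Y_ie_0=e_i,\quad Y_ie_i=-\ep e_0,\qquad X_ke_1=e_k,\quad X_ke_k=-e_1,$$
the other basis vectors being sent to zero. In the stereographic
coordinates $x_i/(1+x_0)$ they give the Killing fields $Y_i$ and
$X_{1k}$ of \cite{SS}. An element $X$ of the Lie algebra acts on
functions on $G$ as a left invariant field:
$XF(g)=\frac{d}{d\tau}F(ge^{\tau X})|_{\tau=0}$. As in \cite{SS}, let
$$D_0=Y_1,\quad D_1=\sum_{k=2}^nY_k^2,\quad D_2=\sum_{k=2}^nX_k^2,\quad
D_3=-\frac12\sum_{k=2}^n(X_kY_k+Y_kX_k).$$
The group $K$ fixes $Y_1$ and rotates the families
$(X_k)_{k\geqslant2}$ and $(Y_k)_{k\geqslant2}$ by the same matrix, so
these operators act on $G/K$.

The elements $h_t=e^{tY_1}$ are the shifts along the geodesic
$h_te_0=c(t)e_0+s(t)e_1$. Since $[Y_1,X_k]=-Y_k$ and
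$[Y_1,Y_k]=\ep X_k$, one has
\begin{equation}\label{Z}
Z_k(t):=h_tX_kh_{-t}=c(t)X_k-s(t)Y_k,\qquad k=2,\dots,n.
\end{equation}
These elements generate rotations about the point $h_te_0$.

In polar coordinates $p=c(t)e_0+s(t)\omega$, where $\omega$ is a unit
vector in the span of $e_1,\dots,e_n$, the metric of $M$ is
$R^2(dt^2+s^2(t)d\omega^2)$. So the volume element is
$R^n|s(t)|^{n-1}dt\,d\omega$ and the Laplace-Beltrami operator is given
by
\begin{equation}\label{polar}
R^2\Delta=\partial_t^2+(n-1)\frac{c(t)}{s(t)}\,\partial_t
+\frac1{s^2(t)}\,\Delta_\omega
\end{equation}
for $t$ of either sign with $s(t)\ne0$. Here $\Delta_\omega$ is the
Laplacian of the unit sphere. At $\omega=e_1$ it is the sum of the
second derivatives along the orthogonal great circles
$e_1\cos\tau+e_k\sin\tau$, $k=2,\dots,n$.

The free Hamiltonian on the configuration space $Q=M\times M$ is
$$\widehat H_0=-\frac1{2m_1}\Delta_1-\frac1{2m_2}\Delta_2 .$$
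Up to sign, it is the Laplacian of the complete metric on $Q$ obtained
by multiplying the metrics of the factors by $2m_1$ and $2m_2$. Like
\cite{SS}, we rely on the fact that the Laplacian of a complete
Riemannian manifold is essentially self-adjoint on smooth compactly
supported functions \cite{Str}. Thus $\widehat H_0$ is self-adjoint on
$$W=\{f\in\LL^2(Q)\mid\widehat H_0f\in\LL^2(Q)
\text{ as a distribution on }Q\},$$
and $C_0^\infty(Q)$ is a core, i.e.\ it is dense in $W$ in the graph
norm.

Let $R\theta$ be the distance between the particles. The condition
$\theta\in I$ defines an open subset $Q'\subset Q$ of full measure.
Finally, put
$$\alpha=\frac{m_2}{m_1+m_2},\quad\beta=\frac{m_1}{m_1+m_2},\quad
m=\frac{m_1m_2}{m_1+m_2},\quad a=2R^2(m_1+m_2).$$

\section{Special form of the free Hamiltonian}\label{Main}

\subsection{Polar coordinates about the other particle}

For $f\in C^\infty(Q')$ let
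$$\Phi(t_1,t_2,g)=f(gh_{t_1}e_0,\,gh_{t_2}e_0),\qquad
\theta=t_1-t_2\in I,\quad g\in G.$$
Let $\{i,j\}=\{1,2\}$ and $t=t_i-t_j=\pm\theta$. Replace $g$ by
$ge^{\tau Z_k(t_j)}=gh_{t_j}e^{\tau X_k}h_{-t_j}$. Then particle $j$
stays at $gh_{t_j}e_0$, while particle $i$ moves to
$$gh_{t_j}\bigl(c(t)e_0+s(t)(e_1\cos\tau+e_k\sin\tau)\bigr).$$
Thus, in the polar coordinates carried to particle $j$ by the isometry
$gh_{t_j}$, the operator $\sum_kZ_k(t_j)^2$ acts as $\Delta_\omega$ on
particle $i$, and $\partial_{t_i}$ acts as $\partial_t$. By
(\ref{polar}), the operators $\Delta_1$ and $\Delta_2$ act on $\Phi$ as
follows:
\begin{equation}\label{two}
\begin{split}
R^2\Delta_1&=\partial_{t_1}^2+(n-1)\frac{c(\theta)}{s(\theta)}\,\partial_{t_1}
+\frac1{s^2(\theta)}\sum_{k=2}^nZ_k(t_2)^2,\\
R^2\Delta_2&=\partial_{t_2}^2-(n-1)\frac{c(\theta)}{s(\theta)}\,\partial_{t_2}
+\frac1{s^2(\theta)}\sum_{k=2}^nZ_k(t_1)^2.
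\end{split}
\end{equation}

\subsection{Passage to the mass centre}

Now take $t_1=\alpha\theta$ and $t_2=-\beta\theta$, so that $ge_0$ is
the mass centre, and define
\begin{equation}\label{J}
(Jf)(\theta,g)=f(gh_{\alpha\theta}e_0,\,gh_{-\beta\theta}e_0).
\end{equation}
Since $\Phi(t_1,t_2,g)=(Jf)(t_1-t_2,\,gh_{\beta t_1+\alpha t_2})$, the
chain rule gives
\begin{equation}\label{chain}
\partial_{t_1}=\partial_\theta+\beta D_0,\qquad
\partial_{t_2}=-\partial_\theta+\alpha D_0.
\end{equation}
Because $\beta/m_1=\alpha/m_2$, the mixed terms cancel as they do on a
line:
$$\frac{\partial_{t_1}^2}{m_1}+\frac{\partial_{t_2}^2}{m_2}
=\frac{\partial_\theta^2}m+\frac{D_0^2}{m_1+m_2},\qquad
\frac{\partial_{t_1}}{m_1}-\frac{\partial_{t_2}}{m_2}=\frac{\partial_\theta}m .$$
Add the two lines of (\ref{two}) with the weights $-1/(2m_iR^2)$. The
result is
\begin{equation}\label{intertwine}
J\widehat H_0f=LJf\quad\text{for }f\in C^\infty(Q'),\qquad
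L:=-\frac{\Lambda}{2mR^2}-\Omega(\theta),
\end{equation}
where
$\Lambda=s^{1-n}(\theta)\,\partial_\theta\,s^{n-1}(\theta)\,\partial_\theta$
and
\begin{equation}\label{Omega}
\Omega(\theta)=\frac{D_0^2}a+\frac1{2R^2s^2(\theta)}\sum_{k=2}^n
\left(\frac{Z_k(-\beta\theta)^2}{m_1}+\frac{Z_k(\alpha\theta)^2}{m_2}\right).
\end{equation}
By (\ref{Z}), $\sum_kZ_k(t)^2=c^2(t)D_2+s^2(t)D_1+s(2t)D_3$. Hence
$\Omega=\frac1aD_0^2+\frac12AD_2+\frac12CD_1+BD_3$ with
\begin{equation}\label{ABC}
\begin{gathered}
A=\frac{m_1c^2(\alpha\theta)+m_2c^2(\beta\theta)}{m_1m_2R^2s^2(\theta)},\qquad
C=\frac{m_1s^2(\alpha\theta)+m_2s^2(\beta\theta)}{m_1m_2R^2s^2(\theta)},\\
B=\frac{m_1s(2\alpha\theta)-m_2s(2\beta\theta)}{2m_1m_2R^2s^2(\theta)}.
\end{gathered}
\end{equation}

The radial variable of \cite{SS} is $r=s(\theta/2)/c(\theta/2)$. For it
$s(\theta)=2r/(1+\ep r^2)$ and
$\partial_\theta=\frac12(1+\ep r^2)\partial_r$, so
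\begin{equation}\label{L}
L=-\frac{(1+\ep r^2)^n}{8mR^2r^{n-1}}\frac{\partial}{\partial r}
\left(\frac{r^{n-1}}{(1+\ep r^2)^{n-2}}\frac{\partial}{\partial r}\right)
-\frac1aD_0^2-\frac12AD_2-\frac12CD_1-BD_3 .
\end{equation}
This is the required expression.

\subsection{Unitary equivalence and self-adjointness}

Let
$$d\nu=2^{-n}s^{n-1}(\theta)\,d\theta=\frac{r^{n-1}dr}{(1+\ep r^2)^n},\qquad
\HH=\LL^2(I,d\nu)\otimes\LL^2(G,K,d\eta).$$

\begin{theore}\label{th1}
Let $M={\bf S}^n$ or ${\bf H}^n$, $n\geqslant2$, and $m_1,m_2>0$. For a
suitable normalization of $d\eta$, the map $J$ is an isometry of
$\LL^2(Q)$ onto $\HH$. It transforms the Hamiltonian $\widehat H_0$
into the operator (\ref{L}) with the coefficients (\ref{ABC}). This
operator is self-adjoint on the dense domain
$$JW=\DD:=\{F\in\HH\mid\partial_\theta F\in\HH,\ LF\in\HH\},$$
where derivatives are taken in the sense of distributions on
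$I\times G/K$.
\end{theore}

\begin{proof}
\emph{The isometry.} The map $gK\mapsto(ge_0,ge_1)$ identifies $G/K$
with the bundle of tangent directions of $M$. A pair in $Q'$ is joined
by a unique shortest geodesic, which depends smoothly on the pair.
Giving the pair is therefore the same as giving $\theta$, the mass
centre, and the direction from it to particle 1. So the substitution in
(\ref{J}) is a diffeomorphism of $I\times G/K$ onto $Q'$.

Let $w\geqslant0$ be a Borel function on $Q$. Write $\doteq$ for
equality up to a positive factor independent of $w$. Placing particle 2
at $ge_0$ and using polar coordinates for particle 1, one gets
\begin{align*}
\int_Qw&\doteq\int_G\int_Mw(gp,ge_0)\,dp\,d\eta(g)\\
&\doteq\int_I\int_{\SO(n)}\int_Gw(gqh_\theta e_0,gqe_0)\,d\eta(g)\,dq\,d\nu
\doteq\int_I\int_GJw\,d\eta\,d\nu .
\end{align*}
The last step is the right shift $g\mapsto gh_{-\beta\theta}q^{-1}$.
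This proves the first claim.

From now on we identify $f$ with $Jf$. By (\ref{intertwine}),
$\widehat H_0$ and $L$ are the same differential operator on $Q'$, so
they also agree on distributions there. It remains to show that
$W=\DD$.

\emph{The inclusion $W\subset\DD$.} The flow of $\partial_\theta$ moves
the particles with the constant speeds $\alpha R$ and $\beta R$. Hence
$\|\partial_\theta f\|^2\leqslant\const\|\nabla f\|^2
=\const\,(f,\widehat H_0f)$ for $f\in C_0^\infty(Q)$. These functions
form a core, so $\partial_\theta f\in\HH$ for all $f\in W$.

\emph{The inclusion $\DD\subset W$.} Fix a smooth function
$\kappa:\mathbb{R}\to[0,1]$ equal to $1$ on $(-\infty,1]$ and to $0$ on
$[2,\infty)$. The functions
$\chi_j(\theta)=\kappa(-j^{-1}\ln s(\theta))$ vanish near
$Q\setminus Q'$ and tend to $1$ on $Q'$ as $j\to\infty$. Since
$n\geqslant2$,
\begin{equation}\label{cut}
\int_I|\chi_j'|^2d\nu\leqslant\frac{\const}{j^2}
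\int_{e^{-2j}}^{e^{-j}}\frac{ds}s=\frac{\const}j .
\end{equation}
Let $F\in\DD$ and $\varphi\in C_0^\infty(Q)$. Then
$\chi_j\varphi\in C_0^\infty(Q')$, so
$(LF,\chi_j\varphi)=(F,L(\chi_j\varphi))$. The operator $\Omega$
commutes with $\chi_j$, and
$$\Lambda(\chi_j\varphi)=\chi_j\Lambda\varphi+\chi_j'\partial_\theta\varphi
+s^{1-n}\partial_\theta(s^{n-1}\chi_j'\varphi).$$
Integrating the last term by parts, one obtains
$$(F,\chi_j\widehat H_0\varphi)-(LF,\chi_j\varphi)=\frac1{2mR^2}
\bigl[(F,\chi_j'\partial_\theta\varphi)-(\partial_\theta F,\chi_j'\varphi)\bigr].$$
The functions $\varphi$ and $\partial_\theta\varphi$ are bounded and
vanish for $g$ outside a compact set. By (\ref{cut}) and the
Cauchy-Schwarz inequality the right side tends to zero. Thus
$(F,\widehat H_0\varphi)=(LF,\varphi)$ for every
$\varphi\in C_0^\infty(Q)$, which means that $F\in W$.
\end{proof}

\begin{Rem}
The coefficients are printed in \cite{SS} in terms of $r$ and
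$\zeta=(\beta-\alpha)\theta$. Substitute $2c^2(t)=1+c(2t)$,
$2s^2(t)=\ep(1-c(2t))$, $2\alpha\theta=\theta-\zeta$ and
$2\beta\theta=\theta+\zeta$ into (\ref{ABC}). The addition formulas
give $A=(P+N)/R^2$ and $C=\ep(P-N)/R^2$, where
$$P=\frac{(1+\ep r^2)^2}{8mr^2},\qquad
N=\frac{1-r^4}{8mr^2}\,c(\zeta)
+\ep\frac{(m_1-m_2)(1+\ep r^2)}{4m_1m_2r}\,s(\zeta),$$
and
$$B=\frac1{R^2}\left(\frac{(m_1-m_2)(1+\ep r^2)}{4m_1m_2r}\,c(\zeta)
-\frac{1-r^4}{8mr^2}\,s(\zeta)\right).$$
These are the functions $A_s,B_s,C_s$ and $A_h,B_h,C_h$ of \cite{SS},
except that $C_h$ is printed there with the opposite sign. That sign is
a misprint, since ellipticity of $\widehat H_0$ forces $C>0$.
\end{Rem}

\begin{Rem}
The version with arbitrary $\alpha\in(0,1)$ and $\beta=1-\alpha$, stated
in \cite[Theorem 1]{Sh06}, has the same proof. Formulas (\ref{two}) and
(\ref{chain}) remain valid. They show that $1/a$ is replaced by
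$(m_1\alpha^2+m_2\beta^2)/(2m_1m_2R^2)$ and that $L$ acquires the term
$$\frac{m_1\alpha-m_2\beta}{2m_1m_2R^2}
\left(2\partial_\theta+(n-1)\frac{c(\theta)}{s(\theta)}\right)D_0 .$$
\end{Rem}

\section{The product domain}\label{Product}

In \cite{SS} the domain of $L$ is written as $D^{(1)}\otimes D^{(2)}$,
where
\begin{align*}
D^{(1)}&=\{u\in\LL^2(I,d\nu)\mid\Lambda u\in\LL^2(I,d\nu)\},\\
D^{(2)}&=\{\psi\in\LL^2(G,K,d\eta)\mid\Omega(\theta)\psi\in\LL^2(G,K,d\eta)\}.
\end{align*}
The second space does not depend on $\theta$. Indeed, the $2n-1$
elements that are squared in (\ref{Omega}) span a complement to the Lie
algebra of $K$, so $\Omega(\theta)$ is an invariant elliptic operator
on $G/K$. Shift the interior elliptic estimate by $g\in G$ and
integrate its square over $G$. This shows that $D^{(2)}$ consists of
the functions whose left invariant derivatives of order at most two are
square integrable. We compare the algebraic tensor product with $\DD$.

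\begin{proposit}
The space $D^{(1)}\otimes D^{(2)}$ is dense in $\HH$. For $n\leqslant4$
the operator $L$ does not map it into $\HH$. For $n\geqslant5$ it lies
in $\DD$, and $L$ is essentially self-adjoint on it.
\end{proposit}

\begin{proof}
The product contains the dense subspace
$E=C_0^\infty(I)\otimes C_0^\infty(G/K)$.

Let $n\leqslant4$. Take a smooth function $u$ equal to $1$ near
$\theta=0$ and to $0$ for $\theta\geqslant1$, and take
$\psi\in C_0^\infty(G/K)$ with $D_2\psi\ne0$. As $\theta\to0$, one has
$A\sim1/(mR^2\theta^2)$ and $B,C=O(1/\theta)$. So the norm of
$L(u\psi)(\theta,\cdot)$ in $\LL^2(G,K,d\eta)$ is asymptotic to a
positive multiple of $\theta^{-2}$. The integral
$\int_0^1\theta^{n-5}d\theta$ diverges, and hence $L(u\psi)\notin\HH$.

Let $n\geqslant5$ and $\sigma_j=\kappa(1/(js(\theta)))$. The functions
$\sigma_j'$ and $\Lambda\sigma_j$ are $O(j^2)$ and are supported on a
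set of $\nu$-measure $O(j^{-n})$, so they tend to zero in
$\LL^2(I,d\nu)$. Therefore $\sigma_j\varphi\to\varphi$ in the graph
norm for $\varphi\in C_0^\infty(Q)$, and $C_0^\infty(Q')$ is a core.
The space $E$ is dense in $C_0^\infty(Q')$ in the topology of test
functions, so it is a core too. Taking adjoints, one gets
$\DD=\{F\in\HH\mid LF\in\HH\}$.

It remains to check that $L(u\psi)\in\HH$ for $u\in D^{(1)}$ and
$\psi\in D^{(2)}$. The coefficients (\ref{ABC}) are
$O(1+s^{-2}(\theta))$ on $I$, so it suffices that
$u/s^2\in\LL^2(I,d\nu)$. Regard $u$ as a radial function on $M$. Then
$R^2\Delta u=\Lambda u$ away from the poles, where $s=0$. The cut-offs
$\sigma_j$, applied to test functions on $M$, extend this equality
across the poles. By elliptic regularity $u$ belongs locally to the
Sobolev space $W^{2,2}$. The claim now follows, in a chart around each
pole, from the Rellich inequality \cite{Rel}:
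$\||x|^{-2}v\|\leqslant\frac4{n(n-4)}\|\Delta v\|$ for
$v\in W^{2,2}(\mathbb{R}^n)$, $n\geqslant5$.
\end{proof}

\section{Conclusion}

We have derived the two-body Hamiltonian on ${\bf S}^n$ and ${\bf H}^n$
from the one-body formula (\ref{polar}). The coefficients $A,B,C$ arise
by expanding the sum of squares (\ref{Omega}), in which each mass is
paired with the rotations about the other particle. A central potential
$U$ is transformed by $J$ into multiplication by $U(R\theta)$, so the
same expression serves for interacting particles. The only boundary
condition needed for the free Hamiltonian, at collisions and at
antipodal configurations, is square integrability of the radial
derivative.

\end{document}
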